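\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\RR}{R}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\PL}{\mathrm{PL}}

\title{An explicit counter-example to the probabilistic universal graph conjecture via point-line incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hambardzumyan, Hatami, and Hatami disproved the Probabilistic Universal Graph Conjecture by showing that a stable sequence of $n\times n$ Boolean matrices of at most factorial speed can have randomized communication complexity $\Theta(\log n)$. Their matrices are chosen at random.

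We give a short, self-contained proof of their theorem with an explicit example: the incidence matrices of points and lines over the finite fields of characteristic two. The verification consists of one dimension count and one inner product computation.
\end{abstract}

\section{Introduction}

A Boolean matrix $M$ describes a communication problem in which Alice holds a row $i$, Bob holds a column $j$, and they want to learn $M(i,j)$. A \emph{deterministic protocol} is a binary tree that tells them how to do so. At each internal node, a designated player sends a bit determined by their own input, and this bit selects the next node. The leaves carry the outputs, and the \emph{cost} is the depth of the tree. In a (public-coin) \emph{randomized protocol} of cost $c$, the players run a deterministic protocol of cost at most $c$ drawn from a fixed distribution. We write $\RR(M)$ for the least cost of a randomized protocol that, on each input, is correct with probability at least $2/3$.

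Which sequences $\cM=(M_n)_{n\in\mathbb{N}}$ of $n\times n$ Boolean matrices satisfy $\RR(M_n)=O(1)$? Let $\cl(\cM)$ be the set of all square submatrices of the matrices in $\cM$, and let $\cl(\cM)_n$ consist of those of size $n\times n$. The sequence has \emph{at most factorial speed} if $|\cl(\cM)_n|\le 2^{O(n\log n)}$. It is \emph{stable} if, for some $k$, the set $\cl(\cM)$ omits the $k\times k$ \emph{Greater-Than} matrix $\GT_k$, whose ones are in the positions $(i,j)$ with $i\le j$. Both conditions are necessary for constant cost. Harms, Wild, and Zamaraev proposed that together they are sufficient.

\begin{conjecture}[Probabilistic Universal Graph Conjecture~\cite{HWZ}]
\label{conj:PUG}
Every stable sequence $\cM$ of at most factorial speed satisfies $\RR(M_n)=O(1)$.
\end{conjecture}

Hambardzumyan, Hatami, and Hatami showed that, on the contrary, the complexity of such a sequence can have the largest possible order of magnitude.

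\begin{theorem}[Main Theorem~\cite{HHH}]
\label{thm:main}
Some stable sequence $\cM=(M_n)_{n\in\mathbb{N}}$ of $n\times n$ Boolean matrices satisfies both $|\cl(\cM)_n|\le 2^{O(n\log n)}$ and $\RR(M_n)=\Theta(\log n)$.
\end{theorem}

In this note, we prove Theorem~\ref{thm:main} using the problem of deciding whether $y=ax+b$ in a field of characteristic two, where Alice holds $(x,y)$ and Bob holds $(a,b)$. For every $n$, the resulting sequence satisfies
\[
\GT_3\notin\cl(\cM),\qquad |\cl(\cM)_n|\le (n+1)^{4n},\qquad \RR(M_n)\ge \tfrac12\log n-6 .
\]

For comparison, the proof in~\cite{HHH} takes a sparse random matrix and bounds its discrepancy by Chernoff estimates and a union bound. A second union bound shows that its small submatrices are sparse. These submatrices are then decomposed into forests and stars to obtain constant-cost protocols for them. Stability is deduced from a communication lower bound for Greater-Than. The speed is bounded by derandomizing and counting protocols, with a separate count for the large submatrices.

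None of this is needed here, because all our matrices lie inside one infinite matrix defined by one equation. Its submatrices of every size are counted by a single dimension argument. Stability and the communication lower bound both come from the fact that two points lie on at most one line. We describe the construction in Section~\ref{sec:main} and verify its properties in Section~\ref{sec:PL}.

\paragraph{Related work.}
Hatami and Hatami~\cite{HH} went on to refute the Implicit Graph Conjecture by a counting argument, again relying on the sparsity of small subgraphs of a random graph. Esperet, Harms, and Kupavskii~\cite{EHK} used counting to show that the subgraphs of hypercubes violate Conjecture~\ref{conj:PUG}. These graphs have degeneracy $O(\log n)$, and hence randomized complexity $O(\log\log n)$, so they do not yield Theorem~\ref{thm:main}. Point-line incidence over the reals was discussed as a stable problem of possibly non-constant cost by Harms and Zamaraev~\cite{HZ}. Over the integer grid, G\"o\"os, Harms, Richter, and Sofronova~\cite{GHRS} determined its complexity by Fourier analysis and number theory. In terms of the matrix size $n$, it is again only $\Theta(\log\log n)$.

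The ingredients of our proof are known. The dimension argument is that of R\'onyai, Babai, and Ganapathy~\cite{RBG} for counting zero-patterns of polynomials. The lower bound is the textbook discrepancy method~\cite{KN}, applied to a standard estimate for incidences in a finite plane (see, e.g.,~\cite{Vinh}); see~\cite{SW} for communication lower bounds for related problems over finite fields. The same infinite incidence relation was used by Chernikov and Starchenko~\cite[Section~6]{CS}, following a suggestion of Tao, to show that the strong Erd\H{o}s--Hajnal property fails in algebraically closed fields of positive characteristic. Our contribution is the observation that these ingredients prove Theorem~\ref{thm:main}. All the arguments are given in full below.

On the way to Theorem~\ref{thm:main}, the authors of~\cite{HHH} construct matrices of prescribed complexity whose $\sqrt n\times\sqrt n$ submatrices all have constant cost, and they also use these to rule out a conjectured gap below $\log\log n$. Our proof bypasses this intermediate result and does not reprove it.

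\section{Preliminaries}

Logarithms are taken to base $2$. A protocol for a matrix also works for its submatrices, so passing to a submatrix cannot increase $\RR$. Every $n\times n$ Boolean matrix $M$ has $\RR(M)\le\lceil\log n\rceil+1$, since Alice can announce her row.

A \emph{rectangle} is a product $S\times T$ of a set of rows and a set of columns. The inputs that reach a given node of a deterministic protocol form a rectangle, because each transmitted bit restricts only the rows or only the columns. Thus the inputs on which a protocol of cost at most $c$ outputs $1$ form a disjoint union of at most $2^c$ rectangles.

Let $\F$ be the algebraic closure of $\F_2$. We use only that $\F$ is a field which contains a subfield $\F_q$ with $q$ elements for each $q\in\{2,4,8,\ldots\}$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $\PL$ be the infinite Boolean matrix whose rows are the \emph{points} $(x,y)\in\F^2$, whose columns are the \emph{lines} $(a,b)\in\F^2$, and whose entries are given by
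\[
\PL\big((x,y),(a,b)\big)=1 \iff y=ax+b .
\]
Let $\PL_q$ be the $q^2\times q^2$ submatrix formed by the points and lines with coordinates in $\F_q$.

\begin{theorem}
\label{thm:PL}
The matrix $\PL$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It has no $2\times2$ all-one submatrix.
\item It has at most $(n+1)^{4n}$ distinct $n\times n$ submatrices, even if rows and columns may be listed in any order.
\item For every $q\in\{2,4,8,\ldots\}$, we have $\RR(\PL_q)\ge\log\frac{q-1}{9}$.
\end{enumerate}
\end{theorem}

For $n\ge4$, let $q$ be the largest power of two with $q^2\le n$, and let $M_n$ be any $n\times n$ submatrix of $\PL$ that contains $\PL_q$. For $n\le 3$, let $M_n$ be any $n\times n$ submatrix of $\PL$.

Every member of $\cl(\cM)$ is a submatrix of $\PL$. Rows $1,2$ and columns $2,3$ of $\GT_3$ form an all-one submatrix, so $\GT_3\notin\cl(\cM)$ by~(i), and $\cM$ is stable. By~(ii), we have $|\cl(\cM)_n|\le(n+1)^{4n}=2^{O(n\log n)}$. Finally, for $n\ge 4$ we have $q-1\ge q/2\ge\sqrt n/4$, so~(iii) gives
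\[
\lceil\log n\rceil+1\ \ge\ \RR(M_n)\ \ge\ \RR(\PL_q)\ \ge\ \log\frac{\sqrt n}{36}\ \ge\ \tfrac12\log n-6 .
\]
Hence $\RR(M_n)=\Theta(\log n)$. \qed

\section{Proof of Theorem~\ref{thm:PL}}
\label{sec:PL}

\paragraph{Verifying (i):}
If two distinct points $(x,y)$ and $(x',y')$ lie on a line $(a,b)$, then $x\ne x'$, and the line is determined by $a=(y-y')/(x-x')$ and $b=y-ax$.

\paragraph{Counting the submatrices:}
For each $n\times n$ Boolean matrix $F$ that occurs in $\PL$, fix points $(x_1,y_1),\ldots,(x_n,y_n)$ and lines $(a_1,b_1),\ldots,(a_n,b_n)$ that produce it, and list their coordinates in a vector $v_F\in\F^{4n}$. Let $Z(F)$ be the set of positions of the zeros of $F$, and define a polynomial over $\F$ in the corresponding $4n$ variables by
\[
g_F=\prod_{(i,j)\in Z(F)}(A_jX_i+B_j-Y_i).
\]
If $G$ is also such a matrix, then the factor indexed by $(i,j)$ is nonzero at $v_G$ exactly when $G(i,j)=0$. Therefore
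\[
g_F(v_G)\ne0\iff Z(F)\subseteq Z(G).
\]
It follows that the polynomials $g_F$ are linearly independent. Indeed, suppose that $\sum_F\lambda_Fg_F=0$ is a nontrivial relation, and choose $G$ with the fewest zeros subject to $\lambda_G\ne0$. Every other $F$ with $\lambda_F\ne 0$ has $Z(F)\not\subseteq Z(G)$. Evaluating the relation at $v_G$ thus gives $\lambda_Gg_G(v_G)=0$, a contradiction.

Each variable occurs in at most $n$ factors of $g_F$, so all the $g_F$ lie in the span of the $(n+1)^{4n}$ monomials of degree at most $n$ in each variable. This proves~(ii).

\paragraph{Lower-bounding $\RR(\PL_q)$:}
Regard $\PL_q$ as a real matrix, and let $\Delta$ be obtained by subtracting $1/q$ from every entry. Each row of $\PL_q$ has $q^2$ entries, of which exactly $q$ are ones, one for each slope $a\in\F_q$. Hence, if points $p$ and $p'$ lie on $t$ common lines of $\PL_q$, the corresponding rows of $\Delta$ satisfy
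\[
\langle\Delta_p,\Delta_{p'}\rangle=t-2\cdot\frac{q}{q}+\frac{q^2}{q^2}=t-1 .
\]
This equals $q-1$ when $p=p'$, and is at most $0$ otherwise, by~(i). So $\|\sum_{p\in S}\Delta_p\|_2^2\le(q-1)|S|$ for every set $S$ of rows. By the Cauchy--Schwarz inequality, every rectangle $R=S\times T$ satisfies
\begin{equation}
\label{eq:rect}
\sum_{(p,\ell)\in R}\Delta(p,\ell)=\Big\langle\sum_{p\in S}\Delta_p,\ \mathbf{1}_T\Big\rangle\le\sqrt{(q-1)|R|}.
\end{equation}

For a deterministic protocol $\pi$ of cost at most $c$, let $\Delta(\pi)$ be the sum of the entries of $\Delta$ over the inputs on which $\pi$ outputs $1$. These inputs are partitioned into at most $2^c$ rectangles $R_k$, of total size at most $q^4$. By~\eqref{eq:rect} and Cauchy--Schwarz,
\begin{equation}
\label{eq:upper}
\Delta(\pi)\le\sqrt{q-1}\,\sum_k\sqrt{|R_k|}\le q^2\sqrt{2^c(q-1)} .
\end{equation}

Now draw $\pi$ from a randomized protocol for $\PL_q$ of cost $c=\RR(\PL_q)$. The positive entries of $\Delta$ sum to $q^3(1-1/q)=q^2(q-1)$, and on each of them $\pi$ outputs $1$ with probability at least $2/3$. The negative entries sum to $-(q^4-q^3)/q=-q^2(q-1)$, and on each of them $\pi$ outputs $1$ with probability at most $1/3$. Consequently,
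\[
\mathbb{E}\,[\Delta(\pi)]\ge\Big(\frac23-\frac13\Big)q^2(q-1).
\]
Comparing this with~\eqref{eq:upper} gives $2^c\ge(q-1)/9$, which proves~(iii). \qed

\end{document}
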